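\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{The Assumptions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Equilibrium states for subsystems: a short proof]{Equilibrium states for subsystems of\\ expanding Thurston maps: a short proof}
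\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subsystem of an expanding Thurston map is the restriction of the map to a union of $1$-tiles. Z.~Li and X.~Shi proved that a strongly primitive subsystem has a unique equilibrium state for each H\"older continuous potential, that this measure is non-atomic, forward quasi-invariant, and exact, and that weighted preimages equidistribute to it. We give a short proof of the whole theorem, existence included. The proof compares sums over paths in a graph with two vertices. It uses no transfer operator, no differentiability of the pressure, and no earlier theorem on Gibbs measures or equilibrium states. Periodic critical points need no separate treatment.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

Thurston maps are the topological counterparts of postcritically-finite rational maps. The expanding ones were studied by M.~Bonk and D.~Meyer \cite{BM} and by P.~Ha\"issinsky and K.~M.~Pilgrim \cite{HP}. In Sullivan's dictionary they stand opposite the Gromov hyperbolic groups whose boundary is a $2$-sphere. Z.~Li, X.~Shi, and Y.~Zhang \cite{LSZ} introduced \emph{subsystems} as a counterpart of subgroups. A subsystem retains only some of the tiles of the map, and its dynamics takes place on a compact set that may be, for instance, a Sierpi\'nski carpet.

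For an expanding Thurston map itself, existence and uniqueness of equilibrium states for H\"older continuous potentials are due to Z.~Li \cite{Li}. T.~Das, F.~Przytycki, G.~Tiozzo, M.~Urba\'nski, and A.~Zdunik \cite{DPTUZ} found another proof. They code the map by a geometric coding tree, show that the coding loses no entropy, and remove periodic critical points by blowing them up to circles. Both works concern branched coverings, and a subsystem is in general not one.

For subsystems, existence was proved in \cite{LSZ} by constructing eigenfunctions and eigenmeasures of split Ruelle operators. Z.~Li and X.~Shi \cite{LS} then proved uniqueness. They show that the iterates of these operators converge, uniformly over bounded sets of potentials, deduce that the pressure is differentiable, and conclude by a theorem on tangent functionals. To our knowledge, theirs is the only proof so far of the theorem below. The purpose of this paper is to show that none of these steps is needed.

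\subsection{Main results}

We begin with the terms that appear in the statement; the remaining definitions are in Section~\ref{sec:prelim}.

Let $f\colon S^2\to S^2$ be an expanding Thurston map and $\cC$ a Jordan curve containing its postcritical set $\post f$. The \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\cC)$. The two $0$-tiles $X^0_\fb$ and $X^0_\fw$ are indexed by the \emph{colors} $\fb$ and $\fw$, and an $n$-tile $X$ has color $c$ if $f^n(X)=X^0_c$.

A \emph{subsystem} is a map $F=f|_{\dom F}$, where $\dom F$ is the union of a non-empty set $\fA$ of $1$-tiles. Let $\fX^n$ be the set of $n$-tiles contained in $F^{-n}(F(\dom F))$. The \emph{tile maximal invariant set} of $F$ is
\[
 \Omega:=\bigcap_{n\in\N}\ \bigcup_{X\in\fX^n}X .
\]
We write $\deg_c(F^n,y)$ for the number of tiles in $\fX^n$ that have color $c$ and contain $y$.

\begin{theorem}[Z.~Li \& X.~Shi {\cite[Theorem~1.1]{LS}}]\label{thm:main}
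Let $f\colon S^2\to S^2$ be an expanding Thurston map, with $S^2$ carrying a visual metric, or a postcritically-finite rational map without periodic critical points, with $S^2=\widehat{\mathbb C}$ carrying the chordal metric. Let $\cC$ be a Jordan curve with $\post f\subseteq\cC$ and $f(\cC)\subseteq\cC$, let $F$ be a strongly primitive subsystem, and let $\phi\colon S^2\to\R$ be H\"older continuous.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $F|_\Omega$ has exactly one equilibrium state $\mu_{F,\phi}$ for $\phi|_\Omega$.
\item The measure $\mu_{F,\phi}$ has no atoms. With respect to it, $F|_\Omega$ is forward quasi-invariant, exact, mixing, and ergodic.
\item For arbitrary colors $c_n$ and points $x_n\in X^0_{c_n}$, $n\in\N$, the measures
\begin{equation}\label{eq:preimages}
 \mu_n:=\frac1{Z_n}\sum_{y\in F^{-n}(x_n)}\deg_{c_n}(F^n,y)\,e^{S_n\phi(y)}\,\frac1n\sum_{i=0}^{n-1}\delta_{F^i(y)}
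\end{equation}
converge to $\mu_{F,\phi}$ in the weak$^*$ topology. Here $S_n\phi:=\sum_{i=0}^{n-1}\phi\circ f^i$, and $Z_n$ is the constant that gives $\mu_n$ mass $1$.
\end{enumerate}
\end{theorem}

In view of Lemma~\ref{lem:distortion}, the three parts follow from Theorems~\ref{thm:unique}, \ref{thm:ergodic}, and~\ref{thm:equi}.

\begin{remark}
The proof applies to every continuous $\phi$ whose sums $S_n\phi$ have uniformly bounded oscillation on $n$-tiles. It does not recover the convergence of Ruelle operators, or of preimages to an eigenmeasure. These are also proved in \cite{LS}, but are not part of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Strategy and organization of the paper}

We start from the measures \eqref{eq:preimages}, which come last in \cite{LS}. The tiles of $F$ are the paths in a graph whose vertices are the two colors. An estimate for $2\times2$ matrices shows that every limit of the symbolic versions of \eqref{eq:preimages} is a Gibbs measure $\nu$.

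The Gibbs property implies a zero--one law. This one law gives exactness and mixing, and it shows that $\cC$ carries no mass, so that the coding is injective $\nu$-almost everywhere. Together with Jensen's inequality, it also shows that $\nu$ is the only equilibrium state of the shift. Every invariant measure on $\Omega$ has a lift with at least as much entropy, so uniqueness descends to $\Omega$. Entropy therefore has to be preserved only for the single measure $\nu$. For this reason we never count the tiles that meet at a point, and periodic critical points do not enter. Finally, uniqueness of the limit is equidistribution.

The individual devices are known. For the full map $f$, the coding by $1$-tiles and its injectivity off the preimages of $\cC$ appear in the work of Z.~Li and T.~Zheng \cite{LZ}. The closest precedent is \cite[Lemma~2.10]{LS2}, where, again for the full map, the symbolic equilibrium state is shown to project to the equilibrium state of $f$. Discarding the boundary of a Markov partition and lifting competing measures is R.~Bowen's method \cite[Chapter~4]{Bo75}. The construction of Gibbs measures by counting is also his \cite{Bo74}; see \cite[Section~4]{Fe} for general weights on words. The entropy inequality in Lemma~\ref{lem:entropy} goes back to R.~L.~Adler and B.~Weiss \cite{AW,We}; see the account in \cite[Section~3]{CT}. The passage from a zero--one law to exactness and mixing is V.~A.~Rokhlin's \cite{Ro}. Our contribution is to arrange these into a direct proof of all of Theorem~\ref{thm:main}. Each of these steps is proved below, and nothing from \cite{LS} or \cite{LSZ} is assumed.

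Sections~\ref{sec:notation} to~\ref{sec:assumptions} contain the notation, the standard facts that we quote, and the standing hypotheses. Sections~\ref{sec:unique}, \ref{sec:ergodic}, and~\ref{sec:equi} prove parts (i), (ii), and (iii) of Theorem~\ref{thm:main}.

\section{Notation}\label{sec:notation}

We put $\N:=\{1,2,\dots\}$ and $\N_0:=\N\cup\{0\}$. Measures are Borel, and their convergence is weak$^*$ convergence. For non-negative quantities, $A\gtrsim B$ means that $CA\ge B$ for a constant $C>0$, and $A\asymp B$ means that $A\gtrsim B$ and $B\gtrsim A$. Such constants may depend on $f$, $\cC$, $F$, the potential, and a fixed Gibbs measure, but never on the levels, paths, points, or sets involved. Matrices are compared entry by entry. An expression $p\log(q/p)$ is read as $0$ when $p=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Thermodynamic formalism}\label{sub:thermo}

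Let $T$ be a continuous self-map of a compact metrizable space $Y$, and $\cM(Y,T)$ the set of its invariant probability measures. For continuous $\psi\colon Y\to\R$, an \emph{equilibrium state} is a measure $m\in\cM(Y,T)$ that maximizes
\[
 P_m(T,\psi):=h_m(T)+\int\psi\dd m ,
\]
where $h_m(T)$ is the measure-theoretic entropy.

With respect to $m\in\cM(Y,T)$, the map $T$ is \emph{forward quasi-invariant} if it sends Borel null sets to null sets. It is \emph{exact} if $m(T^n(E))\to1$ whenever $E$ and its forward images are measurable and $m(E)>0$. A \emph{tail set} is a set that, for every $n\in\N$, has the form $T^{-n}(E_n)$ with $E_n$ Borel.

Besides the ergodic theorem and the reverse martingale theorem, we use three textbook facts \cite[Chapters~4 and~6]{Wa}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:average} For any probability measures $m_n$, all limit points of $\frac1n\sum_{i=0}^{n-1}T^i_*m_n$ are $T$-invariant.
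\item\label{E:factor} Entropy does not increase on passing to a factor, and isomorphic systems have equal entropy.
\item\label{E:entropy} If $\eta$ is an invariant probability measure of a one-sided subshift $\sigma$ over a finite alphabet, then $h_\eta(\sigma)=\lim_n H_n(\eta)/n=\inf_n H_n(\eta)/n$. Here $H_n(\eta):=\sum\eta[w]\log(1/\eta[w])$, summed over the cylinders $[w]$ of length $n$.
\end{enumerate}

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering $f\colon S^2\to S^2$ of degree at least $2$ for which $\post f$, the union of the forward orbits of the critical values, is finite. It is \emph{expanding} if the largest diameter of an $n$-tile tends to $0$ as $n\to\infty$. By the definition of tiles, a point outside $f^{-n}(\cC)$ lies in exactly one $n$-tile, and every $n$-tile contains such points.

We need the following basic properties of tiles; see \cite[Proposition~5.16, Lemma~5.17\,(i), Proposition~12.5\,(ii), and Proposition~8.4\,(ii)]{BM}. The last is all that we use about visual metrics.

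\begin{proposition}[M.~Bonk \& D.~Meyer \cite{BM}]\label{prop:tiles}
Let $f$ be an expanding Thurston map, $\cC$ a Jordan curve with $\post f\subseteq\cC$ and $f(\cC)\subseteq\cC$, and $k,n\in\N_0$.
\begin{enumerate}[label=\rm(\roman*)]
\item The $n$-tiles are finitely many closed topological disks, and $f^k$ maps each $(n+k)$-tile homeomorphically onto an $n$-tile.
\item A closed topological disk that $f^k$ maps homeomorphically onto an $n$-tile is an $(n+k)$-tile.
\item Each $(n+k)$-tile lies in exactly one $k$-tile.
\item For each visual metric there are $C>0$ and $\Lambda>1$, independent of $n$, such that all $n$-tiles have diameter at most $C\Lambda^{-n}$.
\end{enumerate}
\end{proposition}

A postcritically-finite rational map without periodic critical points is expanding \cite[Proposition~2.3]{BM}. For such a map the identity from a visual metric to the chordal metric is quasisymmetric \cite[Theorem~18.1\,(ii)]{BM}, hence H\"older continuous \cite[Corollary~11.5]{He}. So (iv) also holds for the chordal metric.

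For a continuous function $\gamma\colon S^2\to\R$, let $\osc_n(\gamma)$ be the largest value of $|\gamma(x)-\gamma(y)|$ for $x$ and $y$ in a common $n$-tile.

\begin{lemma}\label{lem:distortion}
Let $f$ and $\cC$ be as in Proposition~\ref{prop:tiles}. Then $\osc_n(S_n\gamma)=o(n)$ for every continuous $\gamma$. If $\gamma$ is H\"older continuous in either setting of Theorem~\ref{thm:main}, then $\sup_n\osc_n(S_n\gamma)<\infty$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:tiles}\,(i) gives $\osc_n(S_n\gamma)\le\sum_{k=1}^n\osc_k(\gamma)$. By (iv) the terms tend to $0$, and in the H\"older case they do so exponentially fast.
\end{proof}

\subsection{Subsystems of expanding Thurston maps}

The iterate $F^n$ of a subsystem is the restriction of $f^n$ to the set of points $x$ with $f^i(x)\in\dom F$ for $0\le i<n$. The following notion is from \cite{LSZ}.

\begin{definition}\label{def:primitive}
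A subsystem $F$ is \emph{strongly primitive} if there is $N\in\N$ such that, for all $n\ge N$ and all colors $c,c'$, some tile in $\fX^n$ has color $c'$ and lies in $X^0_c\setminus\cC$.
\end{definition}

In this case $F(\dom F)$ contains both $0$-tiles. Hence an $n$-tile $X$ belongs to $\fX^n$ if and only if $f^i(X)\subseteq\dom F$ for $0\le i<n$.

\section{The Assumptions}\label{sec:assumptions}

The following hypotheses are in force in the rest of the paper. By Lemma~\ref{lem:distortion}, they hold in both settings of Theorem~\ref{thm:main}.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item $f$ is an expanding Thurston map, and $\cC$ is a Jordan curve with $\post f\subseteq\cC$ and $f(\cC)\subseteq\cC$.
\item $F$ is a strongly primitive subsystem with $\dom F=\bigcup\fA$, and $N$ is as in Definition~\ref{def:primitive}. We write $T:=F|_\Omega$.
\item $\phi\colon S^2\to\R$ is continuous and $\sup_n\osc_n(S_n\phi)<\infty$.
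\end{enumerate}
\end{assumptions}

\section{Uniqueness of the equilibrium states for subsystems}\label{sec:unique}

Our goal here is the next theorem, whose proof is completed in Subsection~\ref{sub:unique}.

\begin{theorem}\label{thm:unique}
Under the Assumptions, $T$ has exactly one equilibrium state $\mu_{F,\phi}$ for $\phi|_\Omega$.
\end{theorem}

\subsection{Tiles and paths}

Regard each $a\in\fA$ as an edge from the color $o(a)$ to the color $t(a)$, where $a\subseteq X^0_{o(a)}$ and $f(a)=X^0_{t(a)}$. A \emph{path} of length $|w|=n\ge1$ is a word $w=a_0\cdots a_{n-1}$ in which $t(a_i)=o(a_{i+1})$ for all $i<n-1$. It leads from $o(w):=o(a_0)$ to $t(w):=t(a_{n-1})$. Put
\[
 X_w:=\{x\in S^2: f^i(x)\in a_i\text{ for }0\le i<n\}.
\]
Let $\Sigma$ be the compact space of infinite paths $\omega=\omega_0\omega_1\cdots$, and $\sigma$ the left shift. The cylinder $[w]$ consists of the infinite paths beginning with $w$, and $\Sigma_c$ of those starting at the color $c$.

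\begin{lemma}\label{lem:coding}
Under the Assumptions, the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item The map $w\mapsto X_w$ is a bijection from the paths of length $n$ onto $\fX^n$. The tile $X_w$ lies in $X^0_{o(w)}$ and has color $t(w)$.
\item For all $n\ge N$ and all colors $c,c'$, there is a path $w$ of length $n$ from $c$ to $c'$ with $X_w\cap\cC=\emptyset$.
\item For each $\omega\in\Sigma$ there is a unique point $\pi(\omega)$ with $f^i(\pi(\omega))\in\omega_i$ for all $i\in\N_0$. The map $\pi$ is continuous, $\pi(\Sigma)=\Omega$, and $\pi\circ\sigma=T\circ\pi$.
\item Let $K$ be the set of $\omega\in\Sigma$ for which the forward orbit of $\pi(\omega)$ meets $\cC$. If $\omega\notin K$, then $\pi^{-1}(\pi(\omega))=\{\omega\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a$ is an edge and $av$ is a path, then $X_v\subseteq f(a)$ and $X_{av}=(f|_a)^{-1}(X_v)$. By Proposition~\ref{prop:tiles}\,(i),\,(ii) and induction, $X_w$ is a $|w|$-tile of color $t(w)$. By its definition it lies in $X^0_{o(w)}$ and belongs to $\fX^{|w|}$.

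Conversely, let $X\in\fX^n$. For $0\le i<n$, the $(n-i)$-tile $f^i(X)$ lies in a unique $1$-tile $a_i$. It contains a point outside $f^{-(n-i)}(\cC)\supseteq f^{-1}(\cC)$. That point lies in $\dom F$ and in no $1$-tile other than $a_i$, so $a_i\in\fA$. For $i<n-1$, the tile $f^{i+1}(X)$ lies in both $X^0_{t(a_i)}$ and $X^0_{o(a_{i+1})}$, so these colors agree. Thus $w=a_0\cdots a_{n-1}$ is a path, and it is the only one of length $n$ with $X\subseteq X_w$. Both sets are $n$-tiles, so $X=X_w$.

(ii) By (i), this is Definition~\ref{def:primitive}.

(iii) The tiles $X_{\omega_0\cdots\omega_{n-1}}$ are nested and their diameters tend to $0$ uniformly in $\omega$. So $\pi$ is well defined and continuous, takes values in $\Omega$, and satisfies $\pi\circ\sigma=T\circ\pi$. By (ii) every cylinder is non-empty, so every $X_w$ meets $\pi(\Sigma)$. Hence the compact set $\pi(\Sigma)$ is dense in $\Omega$, and equals $\Omega$.

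(iv) If $\omega\notin K$, then $f^i(\pi(\omega))\notin f^{-1}(\cC)$, so $\omega_i$ is the only $1$-tile containing this point.
\end{proof}

\subsection{Gibbs measures}

Give a path $w$ of length $n$ the weight $g(w):=\exp(\max_{X_w}S_n\phi)$. Assumption~(3) says that
\begin{equation}\label{eq:weight}
 g(w)\asymp e^{S_n\phi(x)}\qquad\text{for }x\in X_w .
\end{equation}
If $uv$ is a path and $x\in X_{uv}$, then $x\in X_u$ and $f^{|u|}(x)\in X_v$. Therefore
\begin{equation}\label{eq:mult}
 g(uv)\asymp g(u)\,g(v).
\end{equation}
Let $M_n$ be the $2\times2$ matrix whose entry $M_n(c,c')$ is the total weight of the paths of length $n$ from $c$ to $c'$.

\begin{lemma}\label{lem:count}
There is $P=P(F,\phi)\in\R$ such that $M_n(c,c')\asymp e^{nP}$ for all $n\ge N$ and all colors $c,c'$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $M_{m+n}\asymp M_mM_n$. For $n\ge N$ the entries of $M_n$ are positive, by Lemma~\ref{lem:coding}\,(ii). Since $M_n\asymp M_NM_{n-2N}M_N$ for $n>2N$, the four entries of $M_n$ are comparable to one another, uniformly in $n\ge N$.

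Let $s_n$ be the logarithm of their sum. Then $|s_{m+n}-s_m-s_n|\le L$ for some constant $L$ and all $m,n\ge N$. Hence $|s_{mn}-ms_n|\le mL$. Exchanging $m$ and $n$ and comparing, we get $|s_n/n-s_m/m|\le L/n+L/m$. So $s_m/m$ tends to a limit $P$, and $|s_n-nP|\le L$.
\end{proof}

Subtracting a constant from $\phi$ changes neither the equilibrium states nor the measures \eqref{eq:preimages}. \emph{From now on we assume that $P=0$.} We call $\nu\in\cM(\Sigma,\sigma)$ a \emph{Gibbs measure} if $\nu[w]\asymp g(w)$ for all paths $w$.

Take any colors $c_n$ and points $x_n\in X^0_{c_n}$. For $n\ge N$, let $W_n$ be the set of paths of length $n$ ending at $c_n$. For $w\in W_n$, let $y_w$ be the unique point of $X_w$ with $f^n(y_w)=x_n$, and choose any $\omega^w\in[w]$. Put
\begin{equation}\label{eq:nun}
 p_w:=\frac{e^{S_n\phi(y_w)}}{\sum_{v\in W_n}e^{S_n\phi(y_v)}},
 \qquad
 \nu_n:=\frac1n\sum_{i=0}^{n-1}\sum_{w\in W_n}p_w\,\delta_{\sigma^i(\omega^w)} .
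\end{equation}

\begin{proposition}\label{prop:gibbs}
Every limit point of $\{\nu_n\}$ is a Gibbs measure. In particular, a Gibbs measure exists.
\end{proposition}

\begin{proof}
Limit points exist by compactness and are invariant by \ref{E:average}. By \eqref{eq:weight} and Lemma~\ref{lem:count}, $p_w\asymp g(w)$. Fix a path $u$, and let $N\le i\le n-|u|-N$. Then $\sigma^i(\omega^w)\in[u]$ exactly when $w=vuv'$ with $|v|=i$. So \eqref{eq:mult} and Lemma~\ref{lem:count} give
\[
 \sum_{w\in W_n:\ \sigma^i(\omega^w)\in[u]}p_w
 \asymp\sum_c M_i(c,o(u))\;g(u)\;M_{n-i-|u|}(t(u),c_n)\asymp g(u).
\]
The other indices $i$ contribute at most $(2N+|u|)/n$ to $\nu_n[u]$. Since $[u]$ is open and closed, every limit point $\nu$ satisfies $\nu[u]\asymp g(u)$.
\end{proof}

\subsection{A zero--one law}

For a path $u$ and a set $B\subseteq\Sigma_{t(u)}$, write $uB:=\{u\omega:\omega\in B\}$.

\begin{lemma}\label{lem:zeroone}
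Let $\nu$ be a Gibbs measure.
\begin{enumerate}[label=\rm(\roman*)]
\item $\nu(uB)\gtrsim\nu[u]\,\nu(B)$ for all paths $u$ and all Borel sets $B\subseteq\Sigma_{t(u)}$.
\item Every tail set of $\sigma$ has measure $0$ or $1$. In particular, $\nu$ is ergodic.
\item $\nu(K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inequality between two finite measures that holds on cylinders holds on all Borel sets. Indeed, open sets are countable disjoint unions of cylinders, and finite measures are outer regular.

(i) When $B$ is a cylinder, this follows from \eqref{eq:mult}. Both sides are finite measures in $B$.

(ii) Let $E$ be a tail set and $u$ a path. Write $E=\sigma^{-(|u|+N)}(E')$, so that $\nu(E')=\nu(E)$. For each color $c$ choose a path $v_c$ of length $N$ from $t(u)$ to $c$. There are only finitely many paths of length $N$, so $\nu[uv_c]\asymp\nu[u]$. The two sets $uv_c(E'\cap\Sigma_c)$ are disjoint and lie in $E\cap[u]$. By (i),
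\[
 \nu(E\cap[u])\gtrsim\sum_c\nu[uv_c]\,\nu(E'\cap\Sigma_c)\asymp\nu[u]\,\nu(E).
\]
Hence $\nu(E\cap B)\gtrsim\nu(B)\,\nu(E)$ for every Borel set $B$. Take $B=\Sigma\setminus E$.

(iii) Let $K_0:=\pi^{-1}(\cC)$. Since $f(\cC)\subseteq\cC$, the sets $\sigma^{-n}(K_0)$ increase to $K$. So $\sigma^{-1}(K)=K$ and $\nu(K)=\nu(K_0)$. By Lemma~\ref{lem:coding}\,(ii), $K_0$ misses a cylinder, and cylinders have positive measure. Thus $\nu(K)<1$, and (ii) gives $\nu(K)=0$.
\end{proof}

\subsection{Uniqueness}\label{sub:unique}

Put $\psi:=\phi\circ\pi$.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a Gibbs measure. Then $P_\nu(\sigma,\psi)=0$, and every $\eta\in\cM(\Sigma,\sigma)$ with $P_\eta(\sigma,\psi)\ge0$ equals $\nu$. In particular, there is only one Gibbs measure.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, there is a constant $L$ such that $\bigl|\log\nu[w]-\sum_{i<|w|}\psi\circ\sigma^i\bigr|\le L$ on every cylinder $[w]$. So for $\eta\in\cM(\Sigma,\sigma)$, the quantity
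\[
 R_n(\eta):=\sum_{|w|=n}\eta[w]\log\frac{\nu[w]}{\eta[w]}
\]
differs from $H_n(\eta)+n\int\psi\dd\eta$ by at most $L$. As $R_n(\nu)=0$, \ref{E:entropy} gives $P_\nu(\sigma,\psi)=0$.

Suppose that $P_\eta(\sigma,\psi)\ge0$. Then $R_n(\eta)\ge-L$ for all $n$, again by \ref{E:entropy}. Let $B$ be a non-empty union of cylinders of length $n$, and $B':=\Sigma\setminus B$. Jensen's inequality, applied separately to the cylinders in $B$ and to those in $B'$, yields
\begin{equation}\label{eq:jensen}
 -L\le R_n(\eta)\le\eta(B)\log\frac{\nu(B)}{\eta(B)}+\eta(B')\log\frac{\nu(B')}{\eta(B')}
 \le\eta(B)\log\nu(B)+\log2 .
\end{equation}
Fix a path $u$ and $\varepsilon>0$. Let $A_k:=\frac1k\sum_{i<k}\mathbf 1_{[u]}\circ\sigma^i$ and $B_k:=\{|A_k-\nu[u]|>\varepsilon\}$. Each $B_k$ is a union of cylinders of length $k+|u|$, and $\nu(B_k)\to0$ because $\nu$ is ergodic. So \eqref{eq:jensen} forces $\eta(B_k)\to0$. By invariance of $\eta$,
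\[
 |\eta[u]-\nu[u]|\le\int|A_k-\nu[u]|\dd\eta\le\varepsilon+\eta(B_k).
\]
Letting $k\to\infty$ and then $\varepsilon\to0$, we get $\eta[u]=\nu[u]$. Hence $\eta=\nu$.
\end{proof}

In the rest of the paper, $\nu$ is the Gibbs measure and $\mu:=\pi_*\nu\in\cM(\Omega,T)$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:coding}, $\pi$ maps $\Sigma\setminus K$ bijectively onto the Borel set $\Omega':=\Omega\setminus\bigcup_{n\ge0}f^{-n}(\cC)$. The inverse is Borel, since $[w]\setminus K$ is mapped onto $X_w\cap\Omega'$. As $\nu(K)=0$, the systems $(\sigma,\nu)$ and $(T,\mu)$ are isomorphic. Hence $P_\mu(T,\phi)=P_\nu(\sigma,\psi)=0$.

It remains to show that every $m\in\cM(\Omega,T)$ with $P_m(T,\phi)\ge0$ equals $\mu$. The push-forwards under $\pi$ of the probability measures on $\Sigma$ form a compact convex set. This set contains every Dirac measure on $\Omega$, and therefore every probability measure on $\Omega$. Choose $\eta_0$ with $\pi_*\eta_0=m$, and let $\eta$ be a limit point of $\frac1n\sum_{i<n}\sigma^i_*\eta_0$. Then $\eta$ is invariant and $\pi_*\eta=m$. By \ref{E:factor}, $P_\eta(\sigma,\psi)\ge P_m(T,\phi)\ge0$. Lemma~\ref{lem:entropy} gives $\eta=\nu$, so $m=\mu$. Thus $\mu_{F,\phi}=\mu$ is the unique equilibrium state.
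\end{proof}

\section{Ergodic Properties}\label{sec:ergodic}

We now transfer Lemma~\ref{lem:zeroone} to $\Omega$. Note that $T^n$ sends Borel sets to Borel sets, since $f^n$ is a homeomorphism on each of the finitely many $n$-tiles.

\begin{theorem}\label{thm:ergodic}
Under the Assumptions, $T$ is exact, mixing, ergodic, and forward quasi-invariant with respect to $\mu=\mu_{F,\phi}$, and $\mu$ has no atoms.
\end{theorem}

\begin{proof}
The preimage under $\pi$ of a tail set of $T$ is a tail set of $\sigma$. So every tail set of $T$ has $\mu$-measure $0$ or $1$, and in particular $\mu$ is ergodic.

\emph{Exactness.} Let $E\subseteq\Omega$ be Borel with $\mu(E)>0$. The sets $T^{-n}(T^n(E))$ increase with $n$, so their union is a tail set containing $E$. Hence $\mu(T^n(E))=\mu(T^{-n}(T^n(E)))\to1$. The same follows for the completion of $\mu$, because each measurable set contains a Borel set of equal measure.

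\emph{Mixing.} Let $\mathcal B$ be the Borel $\sigma$-algebra of $\Omega$. For $A,B\in\mathcal B$,
\[
 |\mu(T^{-n}(A)\cap B)-\mu(A)\mu(B)|\le\bigl\|\mathbb E_\mu(\mathbf 1_B\mid T^{-n}\mathcal B)-\mu(B)\bigr\|_{L^1(\mu)} .
\]
The right side tends to $0$ by the reverse martingale theorem, since $\bigcap_nT^{-n}\mathcal B$ is trivial.

\emph{Forward quasi-invariance.} Let $E\subseteq\Omega$ be Borel with $\mu(E)=0$. For $a\in\fA$ put $B_a:=\{\omega\in\Sigma_{t(a)}:\pi(a\omega)\in E\}$. Then $\nu(aB_a)=0$, so $\nu(B_a)=0$ by Lemma~\ref{lem:zeroone}\,(i). We have $T(E)=\pi(\bigcup_aB_a)$. By Lemma~\ref{lem:coding}\,(iv), $\pi^{-1}(T(E))$ lies in the null set $K\cup\bigcup_aB_a$. Hence $\mu(T(E))=0$.

\emph{Absence of atoms.} Lemma~\ref{lem:coding}\,(ii) provides two disjoint tiles $X_w$, one in each component of $S^2\setminus\cC$. Both have positive measure, as $\mu(X_w\cap\Omega)\ge\nu[w]$. So $\sup_y\mu(\{y\})<1$. If $x$ were an atom, exactness would give $\mu(\{T^n(x)\})\to1$, a contradiction.
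\end{proof}

\section{Equidistribution}\label{sec:equi}

It remains to compare the measures \eqref{eq:preimages} with those used to construct $\nu$.

\begin{theorem}\label{thm:equi}
Under the Assumptions, for all colors $c_n$ and points $x_n\in X^0_{c_n}$, the measures $\mu_n$ in \eqref{eq:preimages} converge to $\mu_{F,\phi}$.
\end{theorem}

\begin{proof}
Form $p_w$ and $\nu_n$ as in \eqref{eq:nun}. By Proposition~\ref{prop:gibbs} and Lemma~\ref{lem:entropy}, $\nu$ is the only limit point of $\{\nu_n\}$. So $\nu_n\to\nu$ and $\pi_*\nu_n\to\mu$.

By Lemma~\ref{lem:coding}\,(i), each $y_w$ lies in $F^{-n}(x_n)$, and a point $y\in F^{-n}(x_n)$ equals $y_w$ for exactly $\deg_{c_n}(F^n,y)$ paths $w\in W_n$. Therefore $\mu_n=\sum_{w\in W_n}p_w\,\frac1n\sum_{i<n}\delta_{f^i(y_w)}$. Both $y_w$ and $\pi(\omega^w)$ lie in the $n$-tile $X_w$. So for every continuous $\gamma\colon S^2\to\R$,
\[
 \Bigl|\int\gamma\dd\mu_n-\int\gamma\dd(\pi_*\nu_n)\Bigr|
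 \le\frac1n\sum_{w\in W_n}p_w\,\bigl|S_n\gamma(y_w)-S_n\gamma(\pi(\omega^w))\bigr|
 \le\frac{\osc_n(S_n\gamma)}{n}.
\]
This tends to $0$ by Lemma~\ref{lem:distortion}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For maps without periodic critical points, Theorem~\ref{thm:main} is applied in \cite[Section~8]{LS} to obtain large deviation principles. That application also uses two formulas for the pressure, and these too follow without operators. Drop the normalization $P=0$, and let $\phi$ and $\gamma$ be H\"older continuous. The proof of Theorem~\ref{thm:unique} shows that $P(F,\phi)=\max_mP_m(T,\phi)$. Summing the Gibbs property over cylinders and applying Lemma~\ref{lem:count} to $\phi+\gamma$, we get
\[
 \int e^{S_n\gamma}\dd\mu_{F,\phi}\asymp e^{n(P(F,\phi+\gamma)-P(F,\phi))}.
\]
If $x_n=\pi(\omega)\in\Omega\setminus\cC$, then the points $y_w=\pi(w\omega)$, $w\in W_n$, make up $T^{-n}(x_n)$. They are distinct because they lie outside $f^{-n}(\cC)$. Hence $\sum_{y\in T^{-n}(x_n)}e^{S_n\phi(y)}\asymp e^{nP(F,\phi)}$ for $n\ge N$.
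\end{remark}

\end{document}
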